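# Limit theorems for the Minkowski functionals of excursion sets of infinitely divisible random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint limit theorems are proved for the volume, the surface area, the Euler characteristic and the other Minkowski functionals of excursion sets of smooth, non-degenerate, mixing infinitely divisible random fields on $\mathbb R^d$ without Gaussian component. The field may have infinite mean, and its dependence may decay arbitrarily slowly. One integral of the Lévy measure separates two regimes. If it converges, the central limit theorem holds. If it diverges, each functional reduces to a sum of independent contributions of single jumps. For non-negative jumps this gives necessary and sufficient conditions for convergence of the excursion volume under any normalization. For stable moving averages with power kernels all regimes, including the critical ones, are described.

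*Keywords:* central limit theorem; excursion sets; long range dependence; Minkowski functionals; stable random fields

## 1. Introduction

The shape of a random surface is commonly summarized by the Minkowski functionals of its excursion sets [2]. In the plane these are the area, the boundary length and the Euler characteristic. To test a model against an image, one needs their joint limit law in a growing window. For weakly dependent Gaussian fields this law is known [8, 12, 20]; see [18] for topological functionals. Many surfaces, however, are built from fibres or grains of very unequal sizes. Their natural models are shot noise, stable and other infinitely divisible fields.

Motivated by paper surfaces, Bulinski, Spodarev and Timmermann [7] proved the central limit theorem (CLT) for excursion volumes of square-integrable quasi-associated fields whose covariance decays with an exponent larger than $3d$. They asked what happens for stable fields, under strong dependence, and for the other Minkowski functionals. We answer these three questions together for infinitely divisible fields without Gaussian component.

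To such a field we attach a function $\rho$, computed from its Lévy measure, which replaces the covariance. Under smoothness and non-degeneracy conditions we prove the following.

- If $\rho$ is integrable, all Minkowski functionals at finitely many levels satisfy a joint CLT (Theorem 1).
- If $\rho$ tends to zero but is not integrable, each of them is asymptotically a Poisson integral (Theorem 2). No rate of decay, regular variation or moving average structure is assumed.
- If the jumps are non-negative, this dichotomy is exact for the volume, and all its limit laws are infinitely divisible (Theorem 3).
- For stable fields we obtain an exact criterion for short memory of the volume (Theorem 4) and, for power kernels, the joint limit of all Minkowski functionals in five regimes (Theorem 5).

The closest earlier results are of three kinds. Lachièze-Rey [13] proved CLTs with rates for the volume, perimeter and total curvature of excursions of certain weakly dependent shot noise fields; see also the survey [23], and [1] for the mean Euler characteristic in the stable case. Sums of bounded functions of heavy-tailed moving averages on the line are treated in [4, 9, 11, 21, 24, 26]. The exponents of Theorem 5 appear there for $d=1$, as does the idea of projecting on single innovations. For the random grain model with regularly varying grain volumes, the reduction to the first Poisson chaos was found in [5, 25]. To our knowledge, no limit law was known for the surface area or the Euler characteristic of excursions of a stable field, and no reduction principle for general infinitely divisible fields.

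Two difficulties arise. First, curvature integrals are singular functions of the Hessian, which may have no mean. We control them by an estimate of Yomdin's type and interpolation. Second, under strong dependence the standard deviation can be much larger than the typical fluctuation. We therefore estimate the chaos expansion after removing the rare jumps that dominate the variance.

Section 2 fixes the setting. Section 3 contains the limit theorems and their application to associated, shot noise and stable fields. Sections 4 and 5 discuss the scope of the results and what remains open.

## 2. Preliminaries

We write $[x]=\min\{|x|,1\}$. The letters $c,C$ denote positive constants that may change from line to line. Lebesgue measure is $\nu_d$, and $\omega_d$ is the volume of the unit ball.

### 2.1. Infinitely divisible random fields

Let $(S,\mu)$ be a $\sigma$-finite standard Borel space with a measurable measure-preserving flow $(\tau_t)_{t\in\mathbb R^d}$. Let $f:S\to\mathbb R$ satisfy $0<\int[f]^2d\mu<\infty$, and put $f_t=f\circ\tau_t$. Given a Poisson process $\eta$ with intensity $\mu$, we consider a measurable version of
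$$X(t)=b+\int_S f_t(z)\big(\eta(dz)-\mathbb I\{|f_t(z)|\le1\}\mu(dz)\big).\tag{1}$$
Every stationary, stochastically continuous infinitely divisible field without Gaussian component has this form in law [10]. Following Maruyama's criterion [17], we call $X$ *mixing* if
$$\int[f]\,[f_t]\,d\mu\to0,\qquad|t|\to\infty.\tag{2}$$

**Definition 1.** A stationary vector-valued field $J$ is *regular* if there is $r_0$ such that, for every $N$,
$$\big|\mathsf E\,e^{\mathrm i\langle a,J(0)\rangle+\mathrm i\langle a',J(t)\rangle}\big|\le C_N(1+|a|+|a'|)^{-N}\qquad\text{for all }a,a'\text{ and }|t|\ge r_0.$$

Regularity is verified for shot noise and stable fields in Sections 3.5 and 3.6.

### 2.2. Excursion sets

Let $A_u=\{t:X(t)\ge u\}$. If $X$ is smooth and $u$ is a regular value, $\partial A_u$ is a hypersurface. Its principal curvatures $\kappa_1,\dots,\kappa_{d-1}$, together with $0$, are the eigenvalues of $\mathsf S(\nabla X,\nabla^2X)$. Here $\mathsf S(v,H)=-\Pi_vH\Pi_v/|v|$, and $\Pi_v$ is the projection on $v^\perp$.

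**Definition 2.** The *Minkowski functionals* of $A_u$ in a window $W$ are
$$M_0(u,W)=\nu_d(A_u\cap W),\qquad M_k(u,W)=\int_{\partial A_u\cap W}\sigma_{k-1}(\kappa_1,\dots,\kappa_{d-1})\,d\mathcal H^{d-1},\quad1\le k\le d,$$
where $\sigma_j$ is the $j$th elementary symmetric polynomial.

Up to constants these are the curvature measures of $A_u$. Thus $M_1$ is the surface area, and $M_d/(d\omega_d)$ is the Euler characteristic without the Gauss–Bonnet terms carried by $\partial W$.

### 2.3. Growing sets

Throughout, $(W_n)$ is a sequence of bounded measurable sets growing in the Van Hove sense. This means that $\nu_d(W_n)\to\infty$ and that, for each $r>0$, the $r$-neighbourhood of $\partial W_n$ has volume $o(\nu_d(W_n))$. Put $Q=(0,1]^d$, $Q_j=j+Q$ and $Q^+=[-1,2]^d$. The norm of $C^m(Q^+)$ is $\|\cdot\|_m$.

### 2.4. Covariance identities

Call an intensity $\mu'=q\mu$ *admissible* if $0\le q\le1$ and $\int(1-q)d\mu\le1$. The Poisson law with intensity $\mu'$ has density at most $e$ with respect to the original one. If $\mu(B)\le1$, the choice $q=\mathbb I_{S\setminus B}$ amounts to conditioning on $\eta(B)=0$. We then write $\mathsf P^B$ and $\mathsf E^B$.

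A *$p$-coupled pair* is $(\eta,\eta')=(\eta_0+\eta_1,\eta_0+\eta_2)$, where $\eta_0,\eta_1,\eta_2$ are independent Poisson processes with intensities $p\mu'$, $(1-p)\mu'$, $(1-p)\mu'$. Let $D_zF(\eta)=F(\eta+\delta_z)-F(\eta)$. For square-integrable $F,G$, the Fock space representation and Mehler's formula ([14], Chapters 18 and 20) give
$$\mathsf EF(\eta)G(\eta')=\sum_{n\ge0}\frac{p^n}{n!}\int\mathsf ED^nF\;\mathsf ED^nG\,d\mu'^{\,n}.$$
Suppose that the first and second differences of $F$ and $G$ are also square-integrable. Applying the formula to them and integrating over $p$, we obtain
$$\mathsf{cov}(F,G)=\int_0^1\!\!\int\mathsf E\,D_zF(\eta)D_zG(\eta')\,\mu'(dz)\,dp,\tag{3}$$
$$\mathsf{cov}(F,G)-\int\mathsf ED_zF\,\mathsf ED_zG\,\mu'(dz)=\int_0^1(1-p)\iint\mathsf E\,D^2_{z,z'}F(\eta)D^2_{z,z'}G(\eta')\,\mu'(dz)\mu'(dz')\,dp.\tag{4}$$
We also use the perturbation formula ([14], Chapter 19)
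$$\mathsf EF-\mathsf E^BF=\int_0^1\!\!\int_B\mathsf E_\lambda D_zF\,\mu(dz)\,d\lambda,\tag{5}$$
where $\mathsf E_\lambda$ refers to the admissible intensity $(1-\lambda\mathbb I_B)\mu$.

## 3. Limit theorems

We work under one of two conditions. The first is used for volumes and the second for all Minkowski functionals.

**(A)** $X$ is mixing. Either $X$ is regular, or $f$ is integer-valued and $X(t)=\int f_t\,d\eta$.

**(B)** $X$ is mixing. The paths of $X$ and the functions $t\mapsto f_t(z)$ are $C^\infty$, and the jet $J=(\partial^\gamma X)_{|\gamma|\le2}$ is regular. There is $\varepsilon\in(0,1/2]$ such that, with $\hat w(r)=\min\{r,r^\varepsilon\}$,
$$\int\hat w(\|f_\cdot(z)\|_m)^2\,\mu(dz)<\infty\qquad\text{for every }m.$$

Thus (B) asks of the large jumps only a moment of some positive order.

Under (A), put $T=\mathbb R^d$ and $w(g)=[g(0)]$ for a function $g$. Under (B), put $T=\mathbb Z^d$ and $w(g)=\hat w(\|g\|_m)$ for a fixed integer $m\ge d+3+12d(d+2)/\varepsilon$. In case (B) the windows are unions of cubes $Q_j$, and integrals in $t$ over $W_n$ or $T$ mean sums over the corresponding $j$. In both cases set
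$$w_t(z)=w(f_{t+\cdot}(z)),\qquad\rho(t)=\int w_0w_t\,d\mu,\qquad t\in T.$$
Then $\rho(t)\to0$ as $|t|\to\infty$. Under (A) this is (2). Under (B), $w_0$ is an $L^2(\mu)$-limit of functions dominated by finite sums $C\sum_i[f_{s_i}]$, and (2) applies to these.

Let $M=M_k(u,\cdot)$, with $k=0$ under (A), and write $X_t=X(t+\cdot)$. Then
$$M(W)=\int_W\xi_t\,dt,\qquad\xi_t=\Xi(X_t).$$
Under (B), the *score* $\Xi(x)$ is $M_k(u,Q)$ computed for the function $x$. Under (A), $\Xi(x)=\mathbb I\{x(0)\ge u\}$. In the integer-valued case we replace the indicator by a smooth function with bounded derivatives that agrees with it on $\mathbb Z$.

### 3.1. Auxiliary results

In the first lemma, $\mathbf f_t$ denotes $f_t$ in the regular case of (A), and the jet $(\partial^\gamma f_t)_{|\gamma|\le2}$ under (B).

**Lemma 1.** *Let $|s-t|\ge r_0$. Let $S_0\subset S$ satisfy $\mu(S\setminus S_0)\le K$, and let $|\mathbf f_s|,|\mathbf f_t|\le K$ on $S_0$. For any admissible $\mu'$ and any $p$-coupled pair, the vector*
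$$\Big(\int_{S_0}\mathbf f_s\,d(\eta-\mu'),\ \int_{S_0}\mathbf f_t\,d(\eta'-\mu')\Big)$$
*has a density $\psi$ with $|\partial^\gamma\psi(y)|\le C_{\gamma,N,K}(1+|y|)^{-N}$ for all $\gamma$ and $N$.*

*Proof.* The modulus in Definition 1, taken at the points $s,t$, equals $e^{-\mathcal E(a,a')}$, where
$$\mathcal E(a,a')=\int\big(1-\cos(\langle a,\mathbf f_s\rangle+\langle a',\mathbf f_t\rangle)\big)d\mu.$$
Replacing $\mu$ by $\mu'|_{S_0}$ lowers this integral by at most $2K+2$. The characteristic function of our vector is therefore bounded in modulus by
$$\exp\{2K+2-p\,\mathcal E(a,a')-(1-p)(\mathcal E(a,0)+\mathcal E(0,a'))\}\le C_{N,K}(1+|a|+|a'|)^{-N}.$$
Its logarithm is the Lévy–Khintchine exponent of a centred law with bounded jumps and bounded variance. Every derivative of the logarithm is thus $O(1+|a|+|a'|)$. So the characteristic functions form a bounded set in the Schwartz space, and so do their Fourier transforms. ∎

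The next lemma shows that the total curvature of a level set barely depends on the size of the function. Approximation by Taylor polynomials is Yomdin's method [27]; for moment bounds on level sets derived from smoothness, see also [3]. Put
$$\mathcal T(x)=\int_{\{x=0\}\cap Q}\prod_i(1+\kappa_i^2)^{1/2}\,d\mathcal H^{d-1}.$$

**Lemma 2.** *Let $\ell\ge36d+3$, and let $U$ be a random element of $C^\ell(Q^+)$ with $\mathsf E\|U\|_\ell^{d+2}\le K$. Suppose that $(U(t),\nabla U(t))$ has a density bounded by $K$ for each $t\in Q^+$. Then, for every $g\in C^\ell(Q^+)$, zero is a.s. a regular value of $U+g$ on $\bar Q$, and*
$$\|\mathcal T(U+g)\|_{L^3}\le C_{K,\ell}(1+\|g\|_\ell)^{3d(d+2)/(\ell-3)}.$$

*Proof.* Put $x=U+g$ and $L=1+\|x\|_\ell$. Let $\delta$ be the minimum of $1$ and of $|\nabla x|$ on $\{x=0\}\cap\bar Q$. We first show that, if $\delta>0$,
$$\mathcal T(x)\le C(L/\delta)^{3d/(\ell-3)}.\tag{6}$$
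Let $1/r$ be the least integer with $r^{\ell-3}\le c_0(\delta/L)^3$, where $c_0$ is small. Divide $Q$ into cubes of side $r$. It suffices to bound the contribution of each cube by a constant.

Let $P$ be the Taylor polynomial of $x$ of degree $\ell-1$ at the centre of such a cube. On the tripled cube, $e=P-x$ has $C^2$-norm at most $\zeta=CLr^{\ell-2}\le Cc_0\delta^3r/L^2$. Put $x_\lambda=x+\lambda e$, and move each zero of $x$ in the cube by
$$\dot t=-e\,\nabla x_\lambda/|\nabla x_\lambda|^2,\qquad0\le\lambda\le1.$$
Along a trajectory $x_\lambda=0$. While $|\nabla x_\lambda|\ge\delta/2$, the speed is at most $2\zeta/\delta\le r$, and $\nabla x_\lambda$, $\nabla^2x_\lambda$ stay within $CL\zeta/\delta\le\delta/4$ of their initial values. So the trajectory exists up to time $1$ and stays in the tripled cube.

Along it, the velocity field has derivative at most $CL\zeta/\delta^2\le1$, and the matrix $\mathsf S$ changes by at most $CL^2\zeta/\delta^3\le1$. The time-one map is thus an injection into the regular part of $\{P=0\}$ that changes the area element and the integrand of $\mathcal T$ by bounded factors.

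For $P$, the corresponding integral over the tripled cube is the $\mathcal H^{d-1}$-measure of the graph of the Gauss map. This graph is a semialgebraic set of dimension at most $d-1$ in a fixed ball, with complexity bounded in terms of $d$ and $\ell$. Such sets have uniformly bounded measure by the Cauchy–Crofton formula ([27], Chapter 5). This proves (6).

Suppose now that $\delta<s\le1$ and $L\le L_0$. Then $|x|+|\nabla x|\le Cs$ on a ball of radius $s/L_0$ in $Q^+$. The set where this inequality holds has mean volume at most $Cs^{d+1}$. Hence $\mathsf P(\delta<s,L\le L_0)\le CsL_0^d$. Summing over dyadic values of $L$ gives $\mathsf P(L^{d+1}\delta<s)\le Cs$. In particular $\delta>0$ a.s., and
$$\mathsf E(L/\delta)^{1/4}\le\big(\mathsf EL^{(d+2)/2}\big)^{1/2}\big(\mathsf E(L^{d+1}\delta)^{-1/2}\big)^{1/2}\le C(1+\|g\|_\ell)^{(d+2)/4}.$$
Since $9d/(\ell-3)\le1/4$, the claim follows from (6) and Jensen's inequality. ∎

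We approximate the scores by $\Xi^{(i)}(x)=\Phi_i(x(0))$ under (A), and by $\Xi^{(i)}(x)=\int_Q\Phi_i(x,\nabla x,\nabla^2x)\,d\nu_d$ under (B). In the integer-valued case $\Xi^{(i)}=\Xi$. Otherwise, for $k=0$, the $\Phi_i$ are $[0,1]$-valued Lipschitz functions of $x$ converging to $\mathbb I\{x\ge u\}$. For $k\ge1$,
$$\Phi_i(x,v,H)=\phi_i(x-u)\,|v|\,\sigma_{k-1}(\mathsf S(v,H))\,\vartheta_i(v,H).$$
Here $\phi_i$ is a smooth probability density on $[-1/i,1/i]$. The smooth cut-off $\vartheta_i$ takes values in $[0,1]$, has compact support in $\{v\ne0\}$, and equals $1$ when $|v|\ge1/i$ and $|(v,H)|\le i$. Each $\Phi_i$ is bounded and Lipschitz, so $\xi^{(i)}_t=\Xi^{(i)}(X_t)$ satisfies
$$|D_z\xi_t^{(i)}|\le C_i\,w_t(z).\tag{7}$$
The main estimate says that, after averaging, the constants do not depend on $i$. Write $\Delta_g\Xi(x)=\Xi(x+g)-\Xi(x)$, with $g$ smooth under (B).

**Lemma 3.** *Assume (A) or (B), and let $\Xi,\Xi'$ be two scores. There are $C$ and $r_1$ with the following property. Let $X,X'$ be the fields (1) built from a $p$-coupled pair with any admissible intensity. Then, for $l\in\{1,2\}$ and $|s-t|\ge r_1$,*
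$$\big|\mathsf E\,\Delta_{g_1}\cdots\Delta_{g_l}\Xi(X_s)\big|\le C\prod_{j\le l}w(g_j),\tag{8}$$
$$\big|\mathsf E\,\Delta_{g_1}\cdots\Delta_{g_l}\Xi(X_s)\;\Delta_{g'_1}\cdots\Delta_{g'_l}\Xi'(X'_t)\big|\le C\prod_{j\le l}w(g_j)w(g'_j).\tag{9}$$
*The same bounds hold if either score is replaced by any of its approximations, and $\Xi^{(i)}(X_s+g)\to\Xi(X_s+g)$ in $L^2$ for every $g$. Under (B), the mean $\bar M(u)=\mathsf EM_k(u,Q)$ is differentiable in $u$.*

*Proof.* We prove (9). The same argument with $\Xi'\equiv1$ gives (8).

In the integer-valued case of (A) the bounds hold pathwise. In the regular case take $S_0=\{|f_s|\le1,|f_t|\le1\}$. Then $(X(s),X'(t))$ is the sum of the vector $(U,U')$ of Lemma 1 and an independent vector. If $|\Phi|,|\Phi'|\le1$, the function $(y,y')\mapsto\mathsf E\,\Phi(U+y)\Phi'(U'+y')$ and its derivatives up to order four are uniformly bounded. This gives (9). The convergence in $L^2$ holds because $X(s)$ has a density.

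Assume (B), and put $\ell=m-d$ and $r_1=r_0+3\sqrt d$.

*Step 1: separating the large jumps.* Let $S_s=\{z:\|f_{s+\cdot}(z)\|_m\le1\}$ and $S_0=S_s\cap S_t$. Then $\mu(S\setminus S_0)\le2\rho(0)$. On $Q^+$ write
$$X_s=U+Z,\qquad X'_t=U'+Z',$$
where $U,U'$ are the compensated integrals over $S_0$. The pairs $(U,U')$ and $(Z,Z')$ are independent.

Each derivative of $U$ of order at most $m$ is a compensated integral of a function bounded by $1$ and with bounded $L^2(\mu)$-norm. By the Sobolev embedding, all moments of $\|U\|_\ell$ are bounded, and likewise for $U'$. Lemma 1 applies to the jets of $U$ and $U'$ at any two points of $Q^+$. So Lemma 2 applies to $U$ and to $U'$.

The function $Z$ is the finite sum of the jumps outside $S_0$ plus a non-random function. If $S_0,\mu'$ are replaced by $S_s,\mu$, this non-random function does not depend on $s$, and it is $C^\ell$ because all other terms are. Returning to $S_0,\mu'$ changes it by integrals of $f_{s+\cdot}$ over $S_s$ against measures of bounded mass. Its norm is therefore bounded. Since $2\varepsilon\le1$, subadditivity and (B) give
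$$\mathsf E\,\Theta^{2\varepsilon}\le C,\qquad\Theta=2+\|Z\|_\ell+\|Z'\|_\ell.\tag{10}$$

*Step 2: interpolation.* Fix $Z,Z'$ and functions $e_1,\dots,e_4$ with $\|e_j\|_m\le1$. For $\lambda\in[-1,1]^4$ let
$$\Upsilon(\lambda)=\mathsf E\,\Xi^{(i)}(U+Z+\lambda_1e_1+\lambda_2e_2)\;\Xi'^{(i')}(U'+Z'+\lambda_3e_3+\lambda_4e_4).$$
For $k\ge1$ the coarea formula gives $|\Xi^{(i)}(x)|\le C\int\phi_i(y-u)\mathcal T(x-y)\,dy$, and for $k=0$ we have $|\Xi^{(i)}|\le1$. By Lemma 2 and the choice of $m$, each of the two factors has $L^3$-norm at most $C\Theta^{\varepsilon/4}$. Thus $\|\Upsilon\|_{C^0}\le C\Theta^{\varepsilon/2}$.

On the other hand, $\Upsilon$ is the integral over $Q\times Q$ of
$$\iint\Phi_i(y)\Phi'_{i'}(y')\,\psi(y-y_\lambda,\,y'-y'_\lambda)\,dy\,dy'.$$
Here $\psi$ is the density of Lemma 1, and $y_\lambda,y'_\lambda$ are the jets of the fixed summands. They are $O(\Theta)$ and affine in $\lambda$ with bounded slopes. Since $|v|\,|\sigma_{k-1}(\mathsf S(v,H))|\le C|H|^{k-1}|v|^{2-k}$ and $k\le d$, the integral of $|\Phi_i|$ over the unit ball around $y$ is at most $C(1+|y|)^d$, uniformly in $i$. Differentiating $\psi$, we get $\|\Upsilon\|_{C^N}\le C_N\Theta^{2d}$ for every $N$. The exponent does not depend on $N$. For $N\ge16d/\varepsilon$, the Landau–Kolmogorov inequality yields
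$$\|\Upsilon\|_{C^4}\le C\|\Upsilon\|_{C^0}^{1-4/N}\|\Upsilon\|_{C^N}^{4/N}\le C\Theta^\varepsilon.\tag{11}$$

*Step 3: the differences.* Condition on $Z,Z'$ in (9). Expand each operator $\Delta_g$ with $\|g\|_m>1$ into its two terms, and absorb $g$ into $Z$ or $Z'$. This multiplies the bound (11) by at most $C\|g\|_m^\varepsilon=Cw(g)$. Each operator with $\|g\|_m\le1$ is an increment of length $\|g\|_m=w(g)$ in its own variable $\lambda_j$. So (11) and (10) prove (9) for the approximations.

*Step 4: the limit.* By Lemma 2, $u$ is a.s. a regular value of $X_s+g$ on $\bar Q$. By Fubini's theorem, the level set meets $\partial Q$ in a set of $\mathcal H^{d-1}$-measure zero a.s. The curvature integral over $Q$ is then continuous in the level at $u$, and $\Xi^{(i)}(X_s+g)\to\Xi(X_s+g)$ a.s. Step 2 and (10) bound these variables in $L^3$, so they converge in $L^2$, and (8), (9) pass to the limit.

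Finally, (11) with $\Xi'\equiv1$ and $e_1\equiv1$ shows that $y\mapsto\bar M(u-y)$ is a pointwise limit of functions bounded in $C^4[-1,1]$. It is therefore differentiable. ∎

### 3.2. Weakly dependent random fields

**Theorem 1.** *Assume (A) or (B), and let $\int_T\rho(t)\,dt<\infty$. Let $\vec M=(M^1,\dots,M^r)^\top$ consist of Minkowski functionals at arbitrary levels (volumes, under (A)). Then*
$$\nu_d(W_n)^{-1/2}\big(\vec M(W_n)-\mathsf E\vec M(W_n)\big)\xrightarrow{d}\mathcal N(0,\Sigma).$$
*The entries of $\Sigma$ are the absolutely convergent integrals $\int_T\mathsf{cov}(\xi^j_0,\xi^{j'}_t)\,dt$.*

*Proof.* By (3) and (9), the covariance at distance $|t|\ge r_1$ of any two scores or approximations is at most $C\rho(t)$ in modulus. By the Cramér–Wold device it suffices to treat a linear combination $\xi$ of scores. Dominated convergence gives
$$\sup_n\frac1{\nu_d(W_n)}\mathsf{var}\int_{W_n}(\xi_t-\xi_t^{(i)})\,dt\le\int_T\big|\mathsf{cov}(\xi_0-\xi_0^{(i)},\xi_t-\xi_t^{(i)})\big|\,dt\to0,\qquad i\to\infty.$$
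The asymptotic variances converge for the same reason. So it suffices to treat $\xi^{(i)}$ for fixed $i$. The part of $W_n$ not covered by cubes $Q_j\subset W_n$ contributes variance $o(\nu_d(W_n))$ and can be dropped.

Put $Z_j=\int_{Q_j}\xi_t^{(i)}dt$. Let $I,I'\subset\mathbb Z^d$ be finite sets at distance $r$, and let $F,G$ be bounded Lipschitz functions. By (3) and (7),
$$|\mathsf{cov}(F(Z_I),G(Z_{I'}))|\le C_i^2\,\mathsf{Lip}(F)\,\mathsf{Lip}(G)\,(\mathsf{card}\,I\wedge\mathsf{card}\,I')\int_{\|t\|_\infty\ge r-1}\rho(t)\,dt.$$
The last factor tends to zero as $r\to\infty$, so $(Z_j)$ is $(BL,\theta)$-dependent. A strictly stationary square-integrable field with this property satisfies the CLT along regularly growing sets, with variance $\sum_j\mathsf{cov}(Z_0,Z_j)$ ([6], Theorem 3.1.12). The sets $\{j:Q_j\subset W_n\}$ grow regularly, as shown in the proof of Theorem 1 of [7]. ∎

### 3.3. Strongly dependent random fields

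Put $h_t(z)=\mathsf ED_z\xi_t$ and
$$v_n(z)=\int_{W_n}w_t(z)\,dt,\qquad H_n(z)=\int_{W_n}h_t(z)\,dt,\qquad Y_n=\int H_n\,d(\eta-\mu).$$
Thus $H_n(z)$ is the mean change of $M(W_n)$ caused by one additional jump $z$. By (8), $|H_n|\le Cv_n$.

**Lemma 4.** *Assume (A) or (B), and let $\int_T\rho(t)\,dt=\infty$. Let $a_n>0$ satisfy $\int[v_n/a_n]^2d\mu\le1$, and put $B=B_n=\{v_n>a_n\}$. Then $a_n^2/\nu_d(W_n)\to\infty$ and*
$$\mathsf E^B\Big(M(W_n)-\mathsf E^BM(W_n)-\int_{S\setminus B}H_n\,d(\eta-\mu)\Big)^2=o(a_n^2).$$

*Proof.* Put $\rho_B(s,t)=\int_{S\setminus B}w_sw_t\,d\mu$. By assumption $\mu(B)\le1$ and
$$\iint_{W_n\times W_n}\rho_B(s,t)\,ds\,dt=\int_{S\setminus B}v_n^2\,d\mu\le a_n^2.\tag{12}$$

*Step 1: removing $B$ affects few points.* For $\delta>0$ let $T_\delta=\{t\in W_n:\int_Bw_t\,d\mu>\delta\}$, and let $|T_\delta|$ be its measure. By the Cauchy–Schwarz inequality and since $\rho\to0$,
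$$\delta^2|T_\delta|^2\le\int\Big(\int_{T_\delta}w_t\,dt\Big)^2d\mu=\iint_{T_\delta\times T_\delta}\rho(t-s)\,ds\,dt\le\frac{\delta^2}2|T_\delta|^2+C_\delta|T_\delta|.$$
So $|T_\delta|$ is bounded uniformly in $n$.

*Step 2: the size of $a_n$.* For $s\in W_n\setminus T_\delta$, any $t$ and any $K>0$,
$$\rho(t-s)-\rho_B(s,t)\le K\delta+\|w_0\|_{L^2(\mu)}\|w_0\mathbb I\{w_0>K\}\|_{L^2(\mu)}.$$
The right side is arbitrarily small for suitable $K$ and $\delta$. Restrict (12) to $|s-t|\le r$, and use Step 1 and the Van Hove property. This gives $\liminf a_n^2/\nu_d(W_n)\ge\int_{|t|\le r}\rho(t)\,dt$ for every $r$, which proves the first claim.

*Step 3: the higher chaoses.* Let $h^B_t(z)=\mathsf E^BD_z\xi_t$. Under $\mathsf P^B$ write
$$\xi_t=\mathsf E^B\xi_t+\int_{S\setminus B}h_t^B\,d(\eta-\mu)+R_t.$$
The middle term is the projection on the first chaos. Hence $\mathsf E^BR_t^2\le e\,\mathsf E\xi_0^2$, and $\mathsf E^BR_sR_t$ is the left side of (4). By (9), $|\mathsf E^BR_sR_t|\le C\rho_B(s,t)^2$ for $|s-t|\ge r_1$. Since $\rho_B(s,t)\le\rho(t-s)$, inequality (12) gives, for $r\ge r_1$,
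$$\mathsf E^B\Big(\int_{W_n}R_t\,dt\Big)^2\le C_r\nu_d(W_n)+Ca_n^2\sup_{|t|\ge r}\rho(t).$$
As $r$ is arbitrary, the left side is $o(a_n^2)$.

*Step 4: the first chaos.* By (5) and (8), $|h_t^B(z)-h_t(z)|\le Cw_t(z)\int_Bw_t\,d\mu$. Therefore, for all $z$,
$$\Big|\int_{W_n}h_t^B(z)\,dt-H_n(z)\Big|\le C\delta v_n(z)+C\int_{T_\delta}w_t(z)\,dt.\tag{13}$$
By (12) and Step 1, the right side has norm at most $C\delta a_n+C_\delta$ in $L^2(S\setminus B,\mu)$. Since $\delta$ is arbitrary and $a_n\to\infty$, the lemma follows. ∎

**Theorem 2.** *Assume (A) or (B), and let $\int_T\rho(t)\,dt=\infty$. Let $a_n>0$ satisfy*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\int\Big[\frac{v_n}{Ka_n}\Big]^2d\mu=0.\tag{14}$$
*Then, for each Minkowski functional $M$ (each volume, under (A)), there are constants $c_n$ such that*
$$\frac{M(W_n)-Y_n-c_n}{a_n}\xrightarrow{p}0.$$
*In particular, every joint limit law of such functionals, centred and divided by $a_n$, is infinitely divisible. One can take $c_n=\mathsf EM(W_n)$ if, in addition,*
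$$\lim_{K\to\infty}\limsup_{n\to\infty}\frac1{a_n}\int_{\{v_n>Ka_n\}}v_n\,d\mu=0.\tag{15}$$

The choice $a_n^2=\iint_{W_n\times W_n}\rho(t-s)\,ds\,dt$ always satisfies (14). The condition also admits the much smaller normalizations that lead to stable limits.

*Proof.* For large $K$, Lemma 4 applies to $Ka_n$, with $B=\{v_n>Ka_n\}$. On the event $\eta(B)=0$ we have $Y_n=\int_{S\setminus B}H_n\,d(\eta-\mu)-\int_BH_n\,d\mu$. So, with probability at least $e^{-\mu(B)}-o(1)$, the variable $M(W_n)-Y_n$ lies within $o(a_n)$ of
$$c_{n,K}=\mathsf E^BM(W_n)+\int_BH_n\,d\mu.$$
By (14), $\limsup_n\mu(B)\to0$ as $K\to\infty$. For large $K$, a median $c_n$ of $M(W_n)-Y_n$ thus satisfies $c_n-c_{n,K}=o(a_n)$. Letting $K\to\infty$ proves the first claim. The second holds because vectors of Poisson integrals are infinitely divisible. Finally, (5) and (8) give $|c_{n,K}-\mathsf EM(W_n)|\le C\int_Bv_n\,d\mu$, which proves the third. ∎

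### 3.4. Associated random fields

If $f\ge0$, the field $X$ is associated, and Theorems 1 and 2 have converses. Put $V_n=M_0(u,W_n)$. For this functional
$$H_n(z)=\int_{W_n}\mathsf P\big(u-f_t(z)\le X(0)<u\big)\,dt.$$
We impose the following condition.

**(C)** Condition (A) holds and $f\ge0$. In the regular case, the continuous density of $X(0)$ is positive at $u$. In the integer-valued case, $u\in\mathbb Z$ and $\mathsf P(X(0)=u-1)>0$.

**Theorem 3.** *Assume (C).*

*(i) The sequence $(V_n-c_n)/\sqrt{\nu_d(W_n)}$ is tight for some constants $c_n$ if and only if $\int\rho(t)\,dt<\infty$. In that case the CLT holds with positive variance.*

*(ii) Let $\int\rho(t)\,dt=\infty$, and let $b_n>0$ be arbitrary. Then $V_n/b_n$ converges after centring to a given law if and only if $Y_n/b_n$ does. Every limit law is infinitely divisible without negative jumps. The limit is standard normal if and only if*
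$$\mu(H_n>\delta b_n)\to0\ \text{ for all }\delta>0,\qquad b_n^{-2}\int_{\{H_n\le b_n\}}H_n^2\,d\mu\to1.$$

*Proof.* By (C), $cv_n\le H_n\le Cv_n$. If $\rho$ is integrable, Theorem 1 applies. The variance is positive because $\mathsf{var}\,V_n\ge\int H_n^2\,d\mu\ge c\iint_{W_n\times W_n}\rho(t-s)\,ds\,dt$.

Let $\int\rho(t)\,dt=\infty$. We claim that tightness of $(V_n-c_n)/b_n$ forces $(b_n)$ to satisfy (14). Fix $\varkappa\in(0,1]$. By the first assertion of Lemma 4, applied to subsequences, $\int[v_n/a]^2d\mu>1$ for $a=\sqrt{\nu_d(W_n)}$ and large $n$. By continuity there is $a_n$ with $\int[v_n/a_n]^2d\mu=\varkappa$. The claim will follow once we show that $a_n=O(b_n)$.

Suppose not. Then $(V_n-c_n)/a_n\to0$ in probability along a subsequence. The same holds under $\mathsf P^B$, where $B=\{v_n>a_n\}$. By Lemma 4, the characteristic function of $a_n^{-1}\int_{S\setminus B}H_n\,d(\eta-\mu)$ tends to $1$ in modulus. As $H_n\le Ca_n$ outside $B$, this implies $\int_{S\setminus B}v_n^2\,d\mu=o(a_n^2)$. Hence $\mu(B)\to\varkappa$.

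The event $\eta(B)=1$ now has probability bounded away from zero. Given this event, $\eta$ is a process with law $\mathsf P^B$ plus an independent point $z$ with law $\mu|_B/\mu(B)$. Consequently $D_zV_n/a_n\to0$ in probability.

However, every $z\in B$ has $v_n(z)>a_n\to\infty$. So (13), with $\delta$ small and $w_t\le1$, gives $\mathsf E^BD_zV_n\ge cv_n(z)$ for large $n$. Use (9) with $p=1$ for $|s-t|\ge r_1$, and use (8) and $0\le D_z\xi_t\le1$ for $|s-t|<r_1$. This gives $\mathsf E^B(D_zV_n)^2\le C(v_n(z)^2+v_n(z))$. By the Paley–Zygmund inequality, $\mathsf P^B(D_zV_n\ge ca_n)\ge c$ for all $z\in B$. This contradiction proves the claim.

By Lemma 4, the sequence $\sqrt{\nu_d(W_n)}$ does not satisfy (14). This completes (i).

If $Y_n/b_n$ converges after centring, then (14) holds as well, because
$$\int\Big[\frac{H_n}{Kb_n}\Big]^2d\mu\le-C\int_0^1\log\big|\mathsf Ee^{\mathrm i\zeta Y_n/(Kb_n)}\big|\,d\zeta.$$
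So Theorem 2 applies in both directions of (ii). The remaining assertions follow from the convergence criterion for infinitely divisible laws ([22], Theorem 8.7). ∎

### 3.5. Shot noise random fields

Let $X(t)=\sum_iy_i\varphi(t-x_i)$, where $\{x_i\}$ is a homogeneous Poisson process with i.i.d. marks $y_i$ of finite variance. Here $f_t(x,y)=y\varphi(t-x)$. Under (A) we have $\int\rho(t)\,dt\le C\|\varphi\|_{L^1}^2$, so every integrable kernel gives the CLT for volumes. We now verify (B) for power kernels.

**Proposition 1.** *Let $\varphi(x)=(1+|x|^2)^{-\beta/2}$ with $\beta>d$. Let the marks, of any sign, have a density and finite variance. Then (B) holds, and all Minkowski functionals satisfy the joint CLT of Theorem 1.*

*Proof.* All derivatives of $\varphi$ are $O(\varphi)$. So the paths are smooth, $w_t\le C|y|\varphi(t-x)$ for every $m$, and $\rho\le C\,\varphi*\varphi$. Only regularity remains.

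Consider the family of functions $\psi=P(\partial)\varphi+P'(\partial)\varphi(\cdot+t)$ with $|t|\ge1$. Here $P,P'$ are polynomials of degree at most two whose coefficient vectors satisfy $|P'|\le|P|=1$. No member vanishes identically, as the Fourier transform shows. For large $|x|$ each member is a convergent series $\sum_j\psi_j(x/|x|)|x|^{-\beta-j}$. Its first non-zero term shows that $\psi$ has no zeros far out in some open cone, and hence none on some balls of arbitrarily large radius.

Let $R(\lambda)$ be the supremum of those $r\le\lambda$ for which every member satisfies $|\psi|\ge1/\lambda$ on some ball of radius $r$. The family is compact under locally uniform convergence, since $|t|\to\infty$ leads to $P'=0$. Hence $R(\lambda)\to\infty$. The function $R$ is definable in the real field with power functions. In that structure, every definable function tending to infinity eventually exceeds a positive power [19]. So $R(\lambda)\ge\lambda^c$ for large $\lambda$.

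As the marks have a density, $\mathsf E(1-\cos\zeta y_1)\ge c$ for $|\zeta|\ge1$. For $|a|\ge|a'|$, the modulus in Definition 1 is thus at most $\exp\{-cR(|a|)^d\}$. The case $|a'|>|a|$ is symmetric. ∎

### 3.6. Stable random fields

Let $0<\alpha<2$, and let $\Lambda$ be an $\alpha$-stable random measure with control measure $\pi$.

**Lemma 5.** *Let $J(t)=\int G_t\,d\Lambda$ be a stationary vector-valued field. Suppose that the coordinates of $G_0$ are linearly independent in $L^\alpha(\pi)$, and that $\pi(|G_0|>\delta,|G_t|>\delta)\to0$ as $|t|\to\infty$ for every $\delta>0$. Then $J$ is regular.*

*Proof.* By compactness there is $\delta>0$ with $\pi(|\langle a,G_0\rangle|>2\delta|a|)>2\delta$ for all $a\ne0$. For large $|t|$, a part of this set of measure at least $\delta$ has $|G_t|\le\delta$. So, for $|a|\ge|a'|$,
$$\int|\langle a,G_0\rangle+\langle a',G_t\rangle|^\alpha d\pi\ge\delta^{1+\alpha}|a|^\alpha.$$
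The modulus in Definition 1 is thus at most $e^{-c|a|^\alpha}$. For $|a'|>|a|$, replace $t$ by $-t$. ∎

In the next theorem, $\chi(t)$ is proportional to the tail dependence coefficient of $|X(0)|$ and $|X(t)|$.

**Theorem 4.** *Let $X(t)=\int g_t\,d\Lambda$ be any non-zero measurable stationary symmetric $\alpha$-stable field, and put $\chi(t)=\int\min\{|g_0|,|g_t|\}^\alpha d\pi$. Let $u\ne0$. Then $\mathsf{var}\,M_0(u,W_n)=O(\nu_d(W_n))$ if and only if $\int\chi(t)\,dt<\infty$. In that case the excursion volumes at finitely many levels satisfy the joint CLT, with positive variance at each non-zero level.*

*Proof.* Represent $X$ by (1) and take $w_t=[f_t]$. The Lévy measure of $(X(s),X(t))$ is symmetric, and $\mu(|f_s|>\lambda,|f_t|>\lambda)=c\lambda^{-\alpha}\chi(t-s)$. Since $[f_t]=\int_0^1\mathbb I\{|f_t|>\lambda\}\,d\lambda$, Minkowski's inequality gives
$$\Big(\iint_{W_n\times W_n}\rho(t-s)\,ds\,dt\Big)^{1/2}\le C\int_0^1\lambda^{-\alpha/2}d\lambda\,\Big(\iint_{W_n\times W_n}\chi(t-s)\,ds\,dt\Big)^{1/2}.$$
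So integrability of $\chi$ implies that of $\rho$. Being continuous and positive definite, $\rho$ is uniformly continuous. It therefore tends to zero, and so does $\chi\le C\rho$. Lemma 5 gives (A), and Theorem 1 applies.

For the lower bound let $u>0$, the other case being symmetric. Put $G(y)=\mathsf P(X(0)+y\ge u)-\mathsf P(X(0)\ge u)$. The density $q$ of $X(0)$ is even and strictly decreasing on $(0,\infty)$. Hence
$$G(y)+G(-y)=\int_0^{|y|}\big(q(u-x)-q(u+x)\big)dx\ge c\,\mathbb I\{|y|>1\}.$$
By symmetry of the Lévy measure, the even and odd parts of $G$ give orthogonal parts of $H_n=\int_{W_n}G(f_t)\,dt$. Thus
$$\mathsf{var}\,M_0(u,W_n)\ge\int H_n^2\,d\mu\ge c\iint_{W_n\times W_n}\chi(t-s)\,ds\,dt.$$
This proves both the necessity and the positivity of the variance. ∎

We turn to the moving average $X(t)=\int_{\mathbb R^d}\varphi(t-x)\,\Lambda(dx)$. Let $\Lambda$ be homogeneous, and centred if $\alpha>1$. Its Lévy measure $\Pi$ is given by $\Pi(\pm y>r)=c_\pm r^{-\alpha}$, with $c_++c_->0$. Assume that $\varphi\in C^\infty$ and, for some $\beta>d/\alpha$,
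$$\varphi(x)\sim|x|^{-\beta}\ \text{ as }|x|\to\infty,\qquad|\partial^\gamma\varphi(x)|\le C_\gamma(1+|x|)^{-\beta}\ \text{ for all }\gamma.\tag{16}$$
Put $\alpha^*=\alpha\beta/d>1$ and $W_R=(0,R]^d$, $R\in\mathbb N$. For $M=M_k(u,\cdot)$ and $\beta>d$, let
$$C_\pm=\int_{\mathbb R^d}\big(\bar M(u\mp|x|^{-\beta})-\bar M(u)\big)\,dx.$$

**Theorem 5.** *Under (16), the variables $(M(W_R)-\mathsf EM(W_R))/a_R$ converge in distribution, jointly in $k=0,\dots,d$ and in finitely many levels $u$, as follows.*

| Range | $a_R$ | Limit |
|---|---|---|
| $\alpha^*>2$ | $R^{d/2}$ | the Gaussian vector of Theorem 1 |
| $\alpha^*=2$ | $(R^d\log R)^{1/2}$ | $C_+Z_++C_-Z_-$, with $Z_\pm\sim\mathcal N(0,dc_\pm)$ |
| $\alpha^*<2,\ \beta>d$ | $R^{d/\alpha^*}$ | $C_+Z_++C_-Z_-$, with $Z_\pm$ $\alpha^*$-stable |
| $\beta=d$ | $R^{d/\alpha}\log R$ | $-\bar M'(u)\,d\omega_d(1-1/\alpha)\,\Lambda(Q)$ |
| $\beta<d$ | $R^{d-\beta+d/\alpha}$ | $-\bar M'(u)\int_{\mathbb R^d}\int_Q\lvert t-x\rvert^{-\beta}dt\,\Lambda(dx)$ |

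*The variables $Z_+,Z_-$ are independent and do not depend on $k$ or $u$. In the third line they are centred, have only positive jumps, and have Lévy tails $c_\pm r^{-\alpha^*}$.*

*Proof.* Take $\mu=\nu_d\otimes\Pi$, $f_t(x,y)=y\varphi(t-x)$ and $\varepsilon<\min\{1/2,\alpha/2,d/\beta\}$. For every $m$,
$$w_j(x,y)\le C\hat w\big(|y|(1+|j-x|)^{-\beta}\big),\tag{17}$$
and the right side lies in $L^2(\mu)$. The field is mixing, and its paths are smooth because the stable integral converges in every Sobolev space on $Q^+$. The derivatives of $\varphi\in L^2$ are linearly independent, as the Fourier transform shows. So Lemma 5 gives (B).

Let $\Gamma(g)=\mathsf E\Delta_g\Xi(X)$ and $G(y)=\bar M(u-y)-\bar M(u)$. Thus $G$ is the restriction of $\Gamma$ to constants. By (8),
$$|\Gamma(g)|\le Cw(g),\qquad|\Gamma(g+g')-\Gamma(g)|\le C(1+w(g))\,w(g').\tag{18}$$
By (16) and interpolation, $|x|^\beta\varphi(x+\cdot)\to1$ in $C^m(Q^+)$ as $|x|\to\infty$. Moreover,
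$$H_R(x,y)=\sum_{j:\,Q_j\subset W_R}\Gamma\big(y\varphi(j-x+\cdot)\big).\tag{19}$$
Put $\Psi(r)=\min\{|r|,r^2\}$. Conditions (14) and (15) both follow from
$$\limsup_{R\to\infty}\int\Psi\big(v_R/(Ka_R)\big)\,d\mu=o(1/K),\qquad K\to\infty.\tag{20}$$
Also, $\int\Psi(g_R)\,d\mu\to0$ implies $\int g_R\,d(\eta-\mu)\to0$ in $L^1$.

*The case $\beta>d$.* Put $\varpi(y)=\min\{|y|,|y|^{d/\beta}\}$. As $\varepsilon\beta<d<\beta$, inequality (17) gives
$$\sum_jw_j(x,y)\le C\varpi(y),\qquad\int v_R(x,y)\,dx\le CR^d\varpi(y).$$
If $\alpha^*>2$, then $\sum_j\rho(j)\le C\int\varpi^2d\Pi<\infty$, and Theorem 1 applies. If $\alpha^*\le2$, the integral in (20) is at most $CR^d\int\Psi(\varpi/(Ka_R))\,d\Pi$. Its upper limit is at most $CK^{-\alpha^*}$, so (20) holds.

Let $H(y)=C_\pm|y|^{d/\beta}$ for $\pm y>1$, and $H(y)=0$ otherwise. By (17) and (18), the sum (19) extended to all $j\in\mathbb Z^d$ is asymptotically a Riemann sum of mesh $|y|^{-1/\beta}$ for the integral $C_\pm$. It equals $H(y)+o(|y|^{d/\beta})$ as $|y|\to\infty$, uniformly in $x$. The pairs $(j,x)$ separated by $\partial W_R$ contribute, after integration in $x$, at most
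$$CR^d\int\hat w\big(|y|(1+|x|)^{-\beta}\big)\min\{1,(1+|x|)/R\}\,dx.$$
Hence $e_R=H_R-\mathbb I_{W_R}(x)H(y)$ satisfies $|e_R|\le C\varpi(y)$ and $\int|e_R|\,dx\le CR^d\varpi(y)$. The last integral is $o(R^d\varpi(y))$ when $|y|\to\infty$ and $|y|^{1/\beta}/R\to0$.

Split $\int\Psi(e_R/a_R)\,d\mu$ into three ranges. The range $|y|\le K$ gives $O(R^d/a_R^2)=o(1)$. The range $\varpi(y)>Ka_R$ gives at most $CK^{1-\alpha^*}$. Since $a_R=o(R^d)$, the improved bound applies in the remaining range, whose contribution therefore vanishes as $R\to\infty$ and then $K\to\infty$.

So $Y_R$ can be replaced by $C_+S_R^++C_-S_R^-$, where $S_R^\pm$ is the compensated sum of $|y|^{d/\beta}$ over the points with $x\in W_R$ and $\pm y>1$. The variables $S_R^\pm/a_R$ are independent and have Lévy tails $c_\pm R^d(a_Rr)^{-\alpha^*}$ for $r\ge1/a_R$. For $\alpha^*<2$ they converge to the stated stable laws. For $\alpha^*=2$ the tails vanish, and the truncated variances $2c_\pm\log a_R/\log R$ tend to $dc_\pm$.

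*The case $\beta\le d$.* Here $\alpha>1$. The substitution $x=Rx'$, $y=R^{d/\alpha}y'$ preserves $\mu$, and (17) gives
$$v_R/a_R\le C|y'|(1+|x'|)^{-\beta}.$$
The integral in (20) is therefore at most $CK^{-\alpha}$. By dominated convergence, it remains to find the pointwise limit of $H_R/a_R$ in the new variables.

Let $\beta<d$. The terms of (19) with $|j-x|\le\delta R$ contribute $O(\delta^{d-\beta}a_R)$. In the other terms $y|j-x|^{-\beta}\to0$, so by (18) each equals $(G'(0)+o(1))\,y|j-x|^{-\beta}$. The limit is $G'(0)\,y'\int_Q|t-x'|^{-\beta}dt$.

Let $\beta=d$. By (17), the terms with $|j-x|\le KR^{1/\alpha}$ contribute $O(R^{d/\alpha})=o(a_R)$. Each other term equals $(G'(0)+\delta_j)\,y|j-x|^{-d}$, where $\delta_j$ is uniformly small for large $K$ and $R$. The sum of $|j-x|^{-d}$ over these terms is $d\omega_d(1-1/\alpha)\log R+O(1)$ for $x'$ in the interior of $Q$, and $O(1)$ for $x'\notin\bar Q$. The limit is $G'(0)\,d\omega_d(1-1/\alpha)\,y'\,\mathbb I_Q(x')$ almost everywhere.

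Since $G'(0)=-\bar M'(u)$, Theorem 2 completes the proof. The convergence is joint because the approximating Poisson integrals are the same for all $k$ and $u$. ∎

## 4. Discussion

For shot noise fields, [7] requires a non-negative kernel with decay exponent above $3d$ and treats the volume. Proposition 1 reaches every exponent above $d$, which is the whole range in which the series converges absolutely, and it covers all Minkowski functionals. On the other hand, regularity is stronger than the bounded density assumed in [7], so our theorems do not contain all examples given there.

For a symmetric stable moving average, the criterion of Theorem 4 reads
$$\iint\min\{|\varphi(x)|,|\varphi(x')|\}^\alpha\,dx\,dx'<\infty.$$
For $d=1$ and $\varphi\ge0$, it was shown in [15] that this condition is necessary for short memory of the excursions, and that $\varphi\in L^{\alpha/2}$ is sufficient; see also [16]. Theorem 4 closes this gap. For instance, a kernel decaying like $|x|^{-2d/\alpha}(\log|x|)^{-2/\alpha}$ satisfies the criterion but is not in $L^{\alpha/2}$.

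Theorem 5 has a consequence for inference. If $\alpha\beta<2d$, Gaussian confidence regions for the Minkowski functionals are in general invalid. Moreover, all functionals at all levels are then driven, to leading order, by at most two random variables. The coefficients $C_\pm$ are, up to a factor, the one-sided Marchaud derivatives of order $d/\beta$ of $\bar M$ at $u$. For the volume, $C_\pm$ and $\bar M'(u)$ are non-zero whenever the density of $X(0)$ is positive at $u$. For the other functionals they may vanish at special levels.

## 5. Open problems

At such special levels, or for oscillating kernels, $Y_n$ can be of smaller order than every sequence satisfying (14). Theorem 2 then gives only a degenerate limit, and the true limit law remains to be found. The number of components and the other Betti numbers are not integrals of the jet, so Lemma 3 does not apply to them. We expect Theorem 5 to hold for them as well. Fields with a Gaussian component, rates of convergence, and a self-normalized version of Theorem 5 for use in tests also remain to be studied.

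## References

[1] Adler, R.J., Samorodnitsky, G. and Taylor, J.E. (2010). Excursion sets of three classes of stable random fields. *Adv. in Appl. Probab.* **42**.

[2] Adler, R.J. and Taylor, J.E. (2007). *Random Fields and Geometry.* Springer.

[3] Armentano, D., Azaïs, J.-M., Ginsbourger, D. and León, J.R. (2019). Conditions for the finiteness of the moments of the volume of level sets. *Electron. Commun. Probab.* **24**.

[4] Basse-O'Connor, A., Heinrich, C. and Podolskij, M. (2019). On limit theory for functionals of stationary increments Lévy driven moving averages. *Electron. J. Probab.* **24**.

[5] Biermé, H., Durieu, O. and Surgailis, D. (2025). Limit distribution of the sample volume fraction of Boolean set. arXiv:2505.13340.

[6] Bulinski, A. and Shashkin, A. (2007). *Limit Theorems for Associated Random Fields and Related Systems.* World Scientific.

[7] Bulinski, A., Spodarev, E. and Timmermann, F. (2012). Central limit theorems for the excursion set volumes of weakly dependent random fields. *Bernoulli* **18** 100–118.

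[8] Estrade, A. and León, J.R. (2016). A central limit theorem for the Euler characteristic of a Gaussian excursion set. *Ann. Probab.* **44**.

[9] Hsing, T. (1999). On the asymptotic distributions of partial sums of functionals of infinite-variance moving averages. *Ann. Probab.* **27**.

[10] Kabluchko, Z. and Stoev, S. (2016). Stochastic integral representations and classification of sum- and max-infinitely divisible processes. *Bernoulli* **22**.

[11] Koul, H.L. and Surgailis, D. (2001). Asymptotics of empirical processes of long memory moving averages with infinite variance. *Stochastic Process. Appl.* **91**.

[12] Kratz, M. and Vadlamani, S. (2018). Central limit theorem for Lipschitz–Killing curvatures of excursion sets of Gaussian random fields. *J. Theoret. Probab.* **31**.

[13] Lachièze-Rey, R. (2019). Normal convergence of nonlocalised geometric functionals and shot-noise excursions. *Ann. Appl. Probab.* **29**.

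[14] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[15] Makogin, V., Oesting, M., Rapp, A. and Spodarev, E. (2021). Long range dependence for stable random processes. *J. Time Series Anal.* **42**.

[16] Makogin, V. and Spodarev, E. (2024). A short memory condition for infinitely divisible random fields. arXiv:2407.09205.

[17] Maruyama, G. (1970). Infinitely divisible processes. *Theory Probab. Appl.* **15**.

[18] McAuley, M. (2026). Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.

[19] Miller, C. (1994). Expansions of the real field with power functions. *Ann. Pure Appl. Logic* **68**.

[20] Müller, D. (2017). A central limit theorem for Lipschitz–Killing curvatures of Gaussian excursions. *J. Math. Anal. Appl.* **452**.

[21] Pipiras, V. and Taqqu, M.S. (2003). Central limit theorems for partial sums of bounded functionals of infinite-variance moving averages. *Bernoulli* **9** 833–855.

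[22] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press.

[23] Spodarev, E. (2013). Limit theorems for excursion sets of stationary random fields. arXiv:1307.6050.

[24] Surgailis, D. (2002). Stable limits of empirical processes of moving averages with infinite variance. *Stochastic Process. Appl.* **100** 255–274.

[25] Surgailis, D. (2024). Scaling limits of nonlinear functions of random grain model, with application to Burgers' equation. *Stochastic Process. Appl.* **174**.

[26] Xiong, Y., Xu, F. and Yu, J. (2025). Limit theorems for functionals of linear processes in critical regions. arXiv:2502.20956.

[27] Yomdin, Y. and Comte, G. (2004). *Tame Geometry with Application in Smooth Analysis.* Lecture Notes in Math. **1834**. Springer.
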